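# Bounded ratios of principal minors of positive definite matrices of orders five and six

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Johnson determined the bounded ratios of products of principal minors of 4×4 positive definite matrices and showed that their criterion fails in order five. We determine the cone of bounded ratios in order five: it has exactly 219 facets, which we list. In order six we give a finite combinatorial criterion for boundedness, and we show that this criterion fails in every larger order. The proofs use no computer calculation.

## 1. Introduction

Let $N=\{1,\dots,n\}$, and write $Sij$ for $S\cup\{i,j\}$. For $\alpha:2^N\to\mathbb R$ and a positive definite matrix $A$, put
$$R_\alpha(A)=\prod_{S\subseteq N}(\det A[S])^{\alpha(S)}.$$
A set function is *modular* if it has the form $c_0+\sum_{i\in S}c_i$. We call $\alpha$ *homogeneous* if it is orthogonal to all modular functions. If the irrelevant exponent $\alpha(\emptyset)$ is chosen to make the exponents sum to zero, diagonal matrices show that every bounded ratio is homogeneous.

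Let $\mathcal B_n$ be the cone of homogeneous $\alpha$ for which $R_\alpha$ is bounded above on real positive definite matrices. Let $\mathcal B_n^{\mathbb C}\subseteq\mathcal B_n$ be the Hermitian analogue.

Let $P$ be a matrix over $\mathbb R[\varepsilon]$ with $n$ independent columns. Its *asymptotic nullity type* $\operatorname{asn}P$ assigns to $S$ the least order of vanishing at $0$ of an $|S|\times|S|$ minor in the columns $S$. Applying Cauchy–Binet to $P^TP$ gives
$$\langle\alpha,\operatorname{asn}P\rangle\ge0\qquad(\alpha\in\mathcal B_n).\tag{1}$$
In particular, (1) holds for the nullity function $\nu_M(S)=|S|-\operatorname{rank}_M S$ of a real-representable matroid $M$: stack a representing matrix on $\varepsilon I$.

### Previous results

Johnson and Barrett [JB] determined $\mathcal B_3$. Hall and Johnson [HJ] proved that $\mathcal B_4$ is cut out by 23 matroid nullity inequalities. They showed that such inequalities do not suffice for $n=5$, and conjectured that finitely many inequalities (1) suffice for each $n$.

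The optimal constants they conjectured in order four were established by Boege and Bouthat [BB], Sendov [S], and Sendov and Yuan [SY]. Boege and Bouthat also showed that the cone of ratios bounded by 1 is not polyhedral for $n\ge4$.

Al Ahmadieh, Rincón, Vinzant and Yu [ARVY] identified the tropicalization of the set of principal minors with the submodular part of the tropical flag variety. It consists of $M^\natural$-concave (gross substitutes) functions, but for $n\ge6$ not all such functions occur. Balkanski and Paes Leme [BP] showed that matroid rank functions generate all gross substitutes functions on four elements, but not on five. To my knowledge, the facets of $\mathcal B_n$ were not known for any $n\ge5$.

### New results

Write $d^*(S)=d(N\setminus S)$. For $n=5$, put $a=|S\cap\{4,5\}|$, $b=|S\cap\{1,2\}|$, $c=|S\cap\{3\}|$, and
$$\begin{aligned}\eta(S)&=\max\{0,\ b+c-1,\ a+b+c-2,\ a+2b+2c-4\},\\ \gamma(S)&=\max\{0,\ b+c-1,\ a+b+c-2,\ a+2b+c-3\}.\end{aligned}$$

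**Theorem 1.** *We have $\mathcal B_5=\mathcal B_5^{\mathbb C}$. A homogeneous $\alpha$ lies in this cone if and only if $\langle\alpha,d\rangle\ge0$ for each of the following functions $d$:*

- *the 149 functions $\nu_M(S\cap E)$, where $M$ is a connected matroid on a set $E\subseteq N$ with $|E|\ge2$;*
- *the 10 permutations of $\eta$;*
- *the 30 permutations of $\gamma$ and the 30 permutations of $\gamma^*$.*

*None of these 219 inequalities is redundant.*

The function $\eta$ is the example of [HJ]. As I recall it, the five-element example of [BP] is $-\gamma$ up to normalization. What is new is that the list is complete and irredundant.

For distinct $i,j\notin S$, put
$$\Delta_{ij|S}\,d=d(Sij)+d(S)-d(Si)-d(Sj).$$
Call $d:2^N\to\mathbb R$ *admissible* if the following hold for all $S$ and all distinct indices outside $S$.

- **(A1)** $\Delta_{ij|S}\,d\ge0$; that is, $d$ is supermodular.
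- **(A2)** The minimum of $\Delta_{ij|S}\,d,\ \Delta_{ik|S}\,d,\ \Delta_{jk|S}\,d$ is attained at least twice. Equivalently, this holds for the three terms $d(Sij)+d(Sk)$, $d(Sik)+d(Sj)$, $d(Sjk)+d(Si)$.

**Theorem 2.** *For $n\le6$,*
$$\mathcal B_n=\mathcal B_n^{\mathbb C}=\{\alpha:\langle\alpha,d\rangle\ge0\text{ for every admissible }d\}.$$
*For every $n\ge7$, the right side is strictly smaller than $\mathcal B_n^{\mathbb C}$.*

The admissible functions form an explicit finite union of polyhedral cones, so this criterion is a finite list of linear programs. For $n\le5$ it is essentially contained in [ARVY] and [BEZ]. For $n=6$ it holds even though some admissible functions do not come from matrices. I do not enumerate the facets of $\mathcal B_6$.

**Theorem 3.** *(a) $\mathcal B_n\ne\mathcal B_n^{\mathbb C}$ for every $n\ge8$.*

*(b) For every $n$, finitely many inequalities (1), with $P$ square, cut out $\mathcal B_n$ among homogeneous $\alpha$.*

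Part (b) is the conjecture of [HJ]. It is a short deduction from known results on real tropicalization, included for completeness.

## 2. Admissible functions

A function $d$ is admissible exactly when $-d$ is $M^\natural$-concave [RGP]. We use three known facts.

**(F1)** [MS] Let $d$ be admissible. If $|X|<|Y|$, then
$$d(X)+d(Y)\ge\min_{y\in Y\setminus X}\{d(X+y)+d(Y-y)\}.$$
If $|X|=|Y|$ and $x\in X\setminus Y$, then
$$d(X)+d(Y)\ge\min_{y\in Y\setminus X}\{d(X-x+y)+d(Y+x-y)\}.$$

**(F2)** ([M, Theorem 6.30]; see [ARVY, §2.3].) Regard $d$ as a function on the vertices of $[0,1]^n$. It is admissible if and only if every edge of the subdivision induced by its convex envelope is parallel to some $e_i$ or $e_i-e_j$.

**(F3)** [N] The rank function of a connected matroid, possibly with loops added, spans an extreme ray of the cone of nondecreasing submodular functions vanishing at $\emptyset$.

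Every supermodular function equals, modulo modular functions, a unique $-r$ with $r(\emptyset)=0$ and $r(N-i)=r(N)$ for all $i$. This *normal form* $r$ is submodular and nondecreasing. For a connected matroid on $E$ with $|E|\ge2$, the normal form of $\nu_M(S\cap E)$ is $\operatorname{rank}_M(S\cap E)$. By (F3), these nullity functions span extreme rays of the supermodular cone modulo modular functions.

For any matroid, $\Delta_{ij|S}\nu_M$ is 1 if $i,j$ are parallel in $M/S$, and 0 otherwise. Thus $\nu_M$ is admissible. Also, $\nu_M^*$ is the nullity function of the dual matroid, up to a modular function.

Modulo modular functions, the admissible functions generate a pointed rational polyhedral cone. Call a rational admissible function *extreme* if it spans an extreme ray of this cone. The extreme functions generate the cone, and they are preserved by permutations and by $d\mapsto d^*$. We shall use this immediate consequence of the definition:

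**(E)** If $d$ is extreme, $g$ is admissible and not modular, and $d-\delta g$ is admissible for some $\delta>0$, then $d$ is a positive multiple of $g$ modulo modular functions.

The next lemma systematizes the use of a 3×3 inequality in [HJ, §3].

**Lemma 4.** *If $\langle\alpha,d\rangle\ge0$ for all admissible $d$, then $\alpha\in\mathcal B_n^{\mathbb C}$. Moreover, every function $\operatorname{asn}P$ is admissible.*

*Proof.* Put $d_A(S)=-\log\det A[S]$. Write $A$ as a Gram matrix, and project the vectors onto the orthogonal complement of those indexed by $S$. Then
$$\Delta_{ij|S}\,d_A=-2\log\sin\theta_{ij}\ge0,$$
where $\theta_{ij}$ is the angle between the projected lines.

The sine is the operator-norm distance between the orthogonal projections onto these lines, so it satisfies the triangle inequality. The largest of three such sines is therefore at most twice the second largest. Hence, if $X\le Y\le Z$ are the three numbers $\Delta$ in (A2) for $d_A$, then
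$$0\le Y-X\le\log4.$$
Taking $A=P^TP$, dividing by $2\log(1/\varepsilon)$ and letting $\varepsilon\to0$ proves the second assertion.

Now fix an ordering $X,Y,Z$ of the three functionals in each instance of (A2). All solutions of the linear system consisting of (A1) and the conditions $X=Y\le Z$ are admissible. By Farkas' lemma, $\alpha$ is a nonnegative combination of the functionals $\Delta_{ij|S}$ and $Z-Y$, plus a real combination of the functionals $Y-X$.

Thus $-\log R_\alpha(A)=\langle\alpha,d_A\rangle$ is bounded below on the matrices that induce the chosen orderings. There are only finitely many choices of orderings. ∎

## 3. Order five

### 3.1. Necessity

Every matroid on at most five elements has rank or corank at most two, so it is real-representable. Next, let
$$P_t=\begin{pmatrix}1&1&1&1&1\\0&\varepsilon&0&1&2\\0&0&\varepsilon&t&2t\\0&0&0&\varepsilon&0\\0&0&0&0&\varepsilon\end{pmatrix}.$$
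The matrix $P_1$ is the one in [HJ]. Column operations give $\operatorname{asn}P_1=\eta$ and $\operatorname{asn}P_0=\gamma$. The nonzero values are as follows.

| $S$ | 12, 13, 23 | 123 | 124, 125 | other triples | 1234, 1235 | 1245 | 1345, 2345 | $N$ |
|---|---|---|---|---|---|---|---|---|
| $\eta$ | 1 | 2 | 1 | 1 | 3 | 2 | 2 | 4 |
| $\gamma$ | 1 | 2 | 2 | 1 | 3 | 3 | 2 | 4 |

Jacobi's identity for the minors of $A^{-1}$ shows that $\mathcal B_n$ is invariant under $\alpha\mapsto\alpha^*$. So all the inequalities of Theorem 1 are necessary, and all the listed functions are admissible. Since $\eta^*-\eta$ is modular, the list is closed under $*$ modulo modular functions.

### 3.2. Sufficiency

By Lemma 4, it suffices to prove the following.

**Proposition 5.** *For $n=5$, every extreme function $d$ is a positive multiple of a listed function, modulo modular functions.*

*Proof.* Let $F$ be the convex envelope of $d$ on $[0,1]^5$. Its maximal domains of linearity and their faces are called *cells*. Put $\Omega=(0,1)^5$ and $x(C)=\sum_{i\in C}x_i$.

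**Step 1: the cells that meet $\Omega$.** By (F2), the affine hull of a cell of codimension $k$ has equations
$$x(C_1)=c_1,\quad\dots,\quad x(C_k)=c_k,$$
with disjoint nonempty sets $C_i$ and integers $c_i$. If the cell meets $\Omega$, then $0<c_i<|C_i|$. Hence $|C_i|\ge2$ and $k\le2$.

Call a cell meeting $\Omega$ a *wall* if $k=1$ and a *ridge* if $k=2$. From now on, all sets are intersected with $\Omega$.

No proper face of a ridge meets $\Omega$. Therefore a ridge fills its whole affine hull in $\Omega$, and distinct ridges are disjoint. With $I,J$ denoting disjoint pairs, the possible ridges are
$$\begin{aligned}L_I&:\ x(I)=1,\quad x(N\setminus I)=1,\\ U_I&:\ x(I)=1,\quad x(N\setminus I)=2,\\ Q_{IJ}&:\ x(I)=1,\quad x(J)=1.\end{aligned}$$
A ridge given by $C_1,C_2$ lies in exactly three hyperplanes of the form $x(C)=c$, namely those with $C=C_1$, $C_2$, $C_1\cup C_2$. We obtain four facts.

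1. There is at most one ridge of type $Q$, since all the $Q_{IJ}$ contain the centre of the cube.
2. A hyperplane $x(C)=c$ with $|C|\in\{3,4\}$ contains at most one ridge.
3. The ridges in $x(N)=2$ are of type $L$. Their pairs are disjoint, since $L_{12}$ and $L_{13}$ share the point $\frac13(2,1,1,1,1)$. So there are at most two, and if they are $L_I,L_J$, then $x(I)<1$ on $L_J$. Dually, $x(N)=3$ contains at most two ridges $U_I,U_J$, and then $x(I)>1$ on $U_J$.
4. The hyperplane $x(I)=1$ contains at most the ridges $L_I$, one $Q_{IJ}$, and $U_I$, in that order. Indeed, $x(J)<1$ on $L_I$, $x(J)>1$ on $U_I$, and $1<x(N\setminus I)<2$ on $Q_{IJ}$.

**Step 2: balancing.** The ridges contained in a hyperplane $x(C)=c$ cut it into *chambers*. Each wall is the closure of a chamber. Across it, the gradient of $F$ jumps by $w\mathbf 1_C$ for a *weight* $w>0$. Give the other chambers weight 0.

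Write a ridge as $\xi=\zeta=0$, where $\xi=x(C_1)-c_1$ and $\zeta=x(C_2)-c_2$. For $L_I$ and $U_I$, take $C_1=I$. Consider the half-hyperplanes
$$\{\xi=0,\ \zeta>0\},\qquad\{\zeta=0,\ \xi<0\},\qquad\{\xi+\zeta=0,\ \xi>0\}.\tag{2}$$
For each, take its weight next to the ridge minus the weight on the opposite side of the ridge. The gradient jumps around the ridge sum to zero, and this says exactly that the three differences are equal. Call their common value $\tau$.

If $\tau>0$, all three halves in (2) begin with walls. If $\tau<0$, all three opposite halves do. Say that a wall *stops* at a ridge if the opposite chamber has weight 0. This forces $\tau\ne0$ and determines its sign. Facts 2 and 3 now give two rules.

- **(L)** If $\tau(L_I)>0$, then $\{x(N\setminus I)=1,\ x(I)\le1\}$ and $\{x(N)=2,\ x(I)\ge1\}$ are walls. This applies if a wall in $x(I)=1$ stops at $L_I$, arriving from $x(N\setminus I)>1$.
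- **(U)** If $\tau(U_I)<0$, then $\{x(N\setminus I)=2,\ x(I)\ge1\}$ and $\{x(N)=3,\ x(I)\le1\}$ are walls. This applies if a wall in $x(I)=1$ stops at $U_I$, arriving from $x(N\setminus I)<2$.

Complementation $x\mapsto\mathbf 1-x$ exchanges $L_I$ and $U_I$ and reverses $\tau$.

**Step 3: finding a summand.** We shall find a maximum $G$ of affine functions whose corner locus in $\Omega$ is covered by walls of $F$. Then $G$ is affine on each cell of $F$. For small $\delta>0$, the function $F-\delta G$ still has positive jumps across all walls, so it is convex with the same cells.

If $g$ is the restriction of $G$ to the vertices, then $d-\delta g$ is admissible by (F2). By (E), it remains only to identify $g$.

Put
$$u=x_4+x_5-1,\qquad v=x_1+x_2-1,\qquad z=x_3,\qquad y=v+z.$$
Then $u+y=x(N)-2$ and $0<z<1$. We relabel and complement freely.

*Case 1: $\tau=0$ at every ridge.* As $d$ is not modular, some hyperplane $x(C)=c$ contains a wall. The weight is constant on this hyperplane. Take $G=\max(0,x(C)-c)$, which gives a uniform matroid on $C$.

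*Case 2: some $\tau(L_I)<0$ or some $\tau(U_I)>0$.* We may assume $\tau(L_{45})<0$. By facts 2 and 4, $\{u=0,\ y\le0\}$ and $\{y=0,\ u\ge0\}$ are walls. A third wall begins in $\{u+y=0,\ u<0\}$.

If this wall does not stop, take $G=\max(0,u,u+y)$.

Otherwise it stops at a second ridge, say $L_{12}$, arriving from $v<0$. Then $\tau(L_{12})<0$, so $L_{12}$ also has two walls analogous to those above. Take $G=\max(0,u,v,u+y)$. The terms $u$ and $v$ never tie for the maximum, because $u=v\ge0$ implies $u+y>u$. All other ties lie in the five walls found.

In both cases $g$ is the nullity function of a connected rank-two matroid.

*Case 3: a ridge $Q$ has $\tau\ne0$.* Exchanging its two pairs reverses $\tau$. So we may assume $(\xi,\zeta)=(u,v)$ and $\tau<0$. Then $\{u+v=0,\ u\le0\}$ is a wall. The wall beginning in $\{u=0,\ v<0\}$ can stop only at $L_{45}$. The wall beginning in $\{v=0,\ u>0\}$ can stop only at $U_{12}$. Put
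$$\ell_0=-y,\quad\ell_1=0,\quad\ell_2=u,\quad\ell_3=u+v,\quad\ell_4=2u+y-1.$$
Let $G$ be the maximum of $\ell_1,\ell_2,\ell_3$, together with $\ell_0$ if the first stop occurs and $\ell_4$ if the second occurs. In $\Omega$,
$$\ell_0+\ell_3<\ell_1+\ell_2,\qquad\ell_1+\ell_4<\ell_2+\ell_3,\qquad\ell_0+\ell_4<2\ell_2.$$
So the three pairs on the left never tie for the maximum. The remaining ties lie in the following sets.

| Tie | Location |
|---|---|
| $\ell_1,\ell_3$ | $u+v=0,\ u\le0$ |
| $\ell_1,\ell_2$ | $u=0,\ v\le0$, and $y\ge0$ if $\ell_0$ is present |
| $\ell_2,\ell_3$ | $v=0,\ u\ge0$, and $u+z\le1$ if $\ell_4$ is present |
| $\ell_0,\ell_1$ | $y=0,\ u\le0$ |
| $\ell_0,\ell_2$ | $u+y=0,\ u\ge0$ |
| $\ell_3,\ell_4$ | $u+z=1,\ v\ge0$ |
| $\ell_2,\ell_4$ | $u+y=1,\ v\le0$ |

The first three sets are covered by walls by construction. The last four are walls by (L) and (U).

If neither extra term is present, $g$ is the nullity function of a connected rank-two matroid on $\{1,2,4,5\}$. If only $\ell_0$ is present, then $g+y=\gamma$. If only $\ell_4$ is present, complementing and exchanging the two pairs reduces to the previous case.

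If both are present, then on the vertices, with $a,b,c$ as in §1 and $s_+=\max(s,0)$,
$$g+y=(a+c-2)_++(b+c-1)_++(a+b-2)_+.$$
Indeed, with rows $a=0,1,2$ and columns $b=0,1,2$, both sides equal
$$\begin{pmatrix}0&0&1\\0&0&2\\0&1&3\end{pmatrix}\ \text{for }c=0,\qquad\begin{pmatrix}0&1&2\\0&1&3\\1&3&5\end{pmatrix}\ \text{for }c=1.$$
Then $d=(d-\delta g)+\delta g$ is a sum of admissible functions, three of which are nonproportional nullity functions. This contradicts extremality.

*Case 4: none of the above.* Now no wall stops at a ridge $Q$, and we may assume $\tau(L_{45})>0$. Rule (L) applies. A third wall begins in $\{u=0,\ y>0\}$, and it or its continuation can stop only at $U_{45}$, where $y=1$.

If there is no stop, take $G=\max(0,y,u+y)$. This gives the rank-two matroid with parallel classes $123,\,4,\,5$.

Otherwise (U) also applies. Take
$$G=\max(0,\ y,\ u+y,\ u+2y-1).$$
The first and last terms never tie for the maximum, since their sum is less than the sum of the middle two. The middle two tie on $\{u=0,\ 0\le y\le1\}$. The other four ties lie in the walls given by (L) and (U). Here $g=\eta$. ∎

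### 3.3. Irredundancy and counting

It suffices to show that the listed functions span distinct extreme rays of the supermodular cone modulo modular functions. For the matroids, extremality is (F3).

Let $r$ be the normal form of $\eta$ or $\gamma$, and let $\rho$ be the normal form of a supermodular summand. Every monotonicity or submodularity inequality that is tight for $r$ is tight for $\rho$. Put $T=\rho(N)$.

**The function $\eta$.** Here $r=a+2b+2c-\eta$. For distinct $i,j\in\{1,2,3\}$ and $k\in\{4,5\}$,
$$r(k)=1,\qquad r(i)=r(45)=2,\qquad r(ij)=r(ik)=r(i45)=3.$$
All other nonempty sets have value 4, so $\rho=T$ on them.

From $\rho(i)+\rho(k)=\rho(ik)=\rho(i45)$ we get $\rho(4)=\rho(5)=:t$. Also $\rho(45)=2t$ and $\rho(ij)+t=T$. The equality $\rho(12)+\rho(13)=\rho(1)+T$ and its permutations give $\rho(i)=T-2t$. Finally, $\rho(145)+\rho(245)=\rho(45)+T$ gives $T=4t$. Hence $\rho=tr$.

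**The function $\gamma$.** Here $r=a+2b+c-\gamma$. It equals 1 on $3,4,5$, equals 2 on $1,2,13,23,34,35,45,345$, and equals 3 on all other nonempty sets.

For pairs $kl\subset345$ we have $\rho(k)+\rho(l)=\rho(kl)=\rho(345)$. Thus $\rho(3)=\rho(4)=\rho(5)=:t$. For $i=1,2$, the equality $\rho(i)+\rho(4)=T$ gives $\rho(i)=\rho(i3)=T-t$. Finally, $\rho(13)+\rho(23)=t+T$ gives $T=3t$. Hence $\rho=tr$. Extremality of $\gamma^*$ follows by complementation.

**The count.** The normal forms show that $\eta$ and $\gamma$ are not proportional to matroid functions, and that their stabilizers are $S_3\times S_2$ and $S_2\times S_2$. The normal form of $\gamma^*$ has the same singleton values as that of $\gamma$, but value 4 on $N$. So there are three distinct orbits, of sizes 10, 30 and 30.

Connected rank-two matroids correspond to partitions into at least three parallel classes. Using duality, the numbers of connected matroids on $2,3,4,5$ labelled elements are $1,2,9,74$. The total is $10\cdot1+10\cdot2+5\cdot9+74=149$. This proves Theorem 1. ∎

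## 4. Order six

We show that every *extreme* function on six elements comes from a real matrix.

Let $K$ be the field of real Puiseux series in $\varepsilon$, with valuation $\operatorname{val}$ and valuation ring $\mathcal O$. A bar denotes reduction to $\mathbb R$, and brackets denote determinants, with $i$ standing for a vector $v_i$.

The definition of $\operatorname{asn}P$ extends to $P\in GL_n(K)$. We can truncate the entries at a high order, substitute a power of $\varepsilon$ for $\varepsilon$, and rescale. This gives a polynomial matrix whose type is a positive multiple of $\operatorname{asn}P$, modulo modular functions. So (1) holds over $K$.

A *lattice* is the $\mathcal O$-span of a basis of $K^m$. Given finitely many nonzero linear forms, some element of a lattice minimizes all their valuations at once, because the residue field is infinite. We call such an element *generic*.

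A $k$-dimensional subspace of $K^n$ *realizes* $d$ if its Plücker coordinates, suitably scaled, have valuations $d(S)$ for $|S|=k$.

### 4.1. Flags and points

The first lemma is a form of the main theorem of [ARVY]. Here is a short proof.

**Lemma 6.** *If $d$ is supermodular, $d(\emptyset)=0$, and each member of a complete flag $V_1\subset\dots\subset V_n$ realizes $d$, then $d=\operatorname{asn}P$ for some $P\in GL_n(K)$.*

*Proof.* Choose a matrix whose first $k$ rows span $V_k$ for each $k$. Scale its rows so that the minor $m_S$ in the first $|S|$ rows and the columns $S$ has valuation $d(S)$.

For $S\ne N$, let $w_S$ be the unique vector that vanishes on $S$ and differs from row $|S|+1$ by an element of $V_{|S|}$. Then $w_S(j)=\pm m_{Sj}/m_S$ for $j\notin S$, and
$$w_{Sj}=w_{Si}-\frac{w_{Si}(j)}{w_S(j)}\,w_S.$$
The coefficient has valuation $\Delta_{ij|S}\,d\ge0$.

Each maximal chain of proper subsets gives a matrix with rows $w_S$. By the displayed identity, these matrices differ by left multiplication by $GL_n(\mathcal O)$, so they have the same $\operatorname{asn}$. For a chain through $S$, the only nonzero maximal minor in the columns $S$ is $m_S$. The determinant is always $m_N$. ∎

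**Lemma 7.** *Let $v_i\in K^2$ satisfy $\operatorname{val}[ij]=q(ij)\in\mathbb Q$. Let $t_i\in\mathbb Q$, and suppose that the minimum of $q(ij)+t_k,\ q(ik)+t_j,\ q(jk)+t_i$ is always attained at least twice. Then some $e\in K^2$ has $\operatorname{val}[ie]=t_i$ for all $i$.*

*Proof.* Choose $a,b$ minimizing $q(ab)-t_a-t_b$. Take $e$ generic in the lattice defined by $\operatorname{val}[ae]\ge t_a$ and $\operatorname{val}[be]\ge t_b$. For $i\ne a,b$, the identity $[ab][ie]=\pm[ai][be]\pm[bi][ae]$ gives
$$q(ab)+\operatorname{val}[ie]=\min\{q(ai)+t_b,\ q(bi)+t_a\}=q(ab)+t_i.\qquad∎$$

### 4.2. Lifting a line into a plane

The next step concerns the relative realizability of tropical lines in planes, a problem studied in [JMRS].

Let $d$ be rational and admissible on six elements. We consider a function $p$ on triples and a function $q$ on pairs of a set $E$, in two situations:

- **(i)** $E=\{1,\dots,5\}$, $p(ijk)=d(ijk)$, and $q(ij)=d(ij6)$;
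- **(ii)** $E=\{1,\dots,6\}$, $p(ijk)=d(ijk)$, and $q(ij)=d(ij)$.

In both situations, (A2) and (F1) give the following.

- **(I1)** The minimum of $q(ij)+q(kl),\ q(ik)+q(jl),\ q(il)+q(jk)$ is attained at least twice.
- **(I2)** The minimum of $q(ij)+p(ikl),\ q(ik)+p(ijl),\ q(il)+p(ijk)$ is attained at least twice.
- **(I3)** For each triple $T$, $\ q(ij)+p(T)\ge\min_{k\in T\setminus ij}\{p(ijk)+q(T-k)\}$.

Say that $(p,q)$ *lifts* if, for every family $v_i\in K^3$ with $\operatorname{val}[ijk]=p(ijk)$, there is $e\in K^3$ with $\operatorname{val}[ije]=q(ij)$ for all pairs. This property and (I1)–(I3) are unchanged by adding the same rational modular function to $p$ and $q$, or a rational constant to either.

By (I1) and the four-point theorem for tree metrics [Bu], a large constant minus $q$ is the leaf metric of a tree. Choose an internal vertex, of degree at least three, none of whose branches has more than $|E|/2$ leaves. After a modular change, $q(ij)$ is twice the length shared by the paths from this vertex to $i$ and to $j$.

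Thus $E$ is partitioned into at least three *blocks* of size at most $|E|/2$, with $q>0$ within blocks and $q=0$ between blocks. Normalize also so that $\min p=0$. Put
$$r(ij)=\min_kp(ijk),\qquad s(ij)=q(ij)-r(ij).$$
Applying (I3) with $p(T)=0$ gives $s\ge0$.

Call a pair *special* if $s(ij)>0$. It then lies in a block $C$, which we also call special. For a special pair,
$$p(ijk)=r(ij)\qquad(k\notin C).\tag{3}$$
To see this, choose $l$ with $p(ijl)=r(ij)$. If $l\ne k$, then $q(ik)+p(ijl)=r(ij)<q(ij)+p(ikl)$. By (I2), $q(il)+p(ijk)=r(ij)$, which proves (3).

Call the normalized pair $(p,q)$ *obstructed* if $|E|=6$ and at least two blocks of size two are special.

**Lemma 8.** *If $(p,q)$ is not obstructed, it lifts.*

*Proof.* There are at most two special blocks. If there are two, the block sizes are $(2,2,1)$ or $(3,2,1)$, so only one element lies outside them.

Choose coordinates in which a triple with $p=0$ is the standard basis. By Cramer's rule, the $v_i$ generate $\mathcal O^3$. So the form $\phi_{ij}=\varepsilon^{-r(ij)}[ij\,\cdot\,]$ has coefficients in $\mathcal O$ and nonzero reduction.

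In each special block $C$, choose a pair $ab$ with $s(ab)$ maximal, and put
$$\Lambda_C=\{e\in\mathcal O^3:\operatorname{val}\phi_{ab}(e)\ge s(ab)\},\qquad\lambda_C=\ker\bar\phi_{ab}\subset\mathbb R^3.$$
Suppose $C$ has a third element $c$, and take $k\notin C$. By maximality and (3),
$$q(ab)+p(ack)\ge q(ab)+r(ac)\ge q(ac)+r(ab)=q(ac)+p(abk).$$
Since $q(ak)=0$, condition (I2) now gives
$$\min\{q(ab)+p(ack),\ p(abc)\}=q(ac)+r(ab).\tag{4}$$
In particular $p(abc)>r(ab)$. Together with (3), this shows for every special block that
$$\bar v_i\in\lambda_C\iff i\in C.\tag{5}$$

Let $\Lambda$ be the intersection of the lattices $\Lambda_C$, or $\mathcal O^3$ if there are none. The planes $\lambda_C$ are distinct by (5), so their defining forms are part of a coordinate system on $\mathcal O^3$. Hence the image of $\Lambda$ in $\mathbb R^3$ is $\bigcap_C\lambda_C$.

We claim that the minimum valuation of $[ij\,\cdot\,]$ on $\Lambda$ is $q(ij)$ for every pair. A generic $e\in\Lambda$ then proves the lemma.

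*Pairs in a special block $C$.* We have $\Lambda_C=\Lambda+\mathcal Ov_a$, since the defining form of any other special block is a unit on $v_a$. So forms vanishing at $v_a$ take the same values on $\Lambda$ as on $\Lambda_C$.

For $k\notin C$, the forms $\bar\phi_{ab}$ and $\bar\phi_{ak}$ are independent by (5). Therefore $([abe],[ake])$ ranges over $\varepsilon^{q(ab)}\mathcal O\times\mathcal O$. This proves the claim for $ab$. For $ac$, it follows from (3), (4) and
$$[abk][ace]=\pm[ack][abe]\pm[abc][ake].$$
The pair $bc$ is symmetric.

*Other pairs.* Here $s(ij)=0$. We must show that the plane $H=\ker\bar\phi_{ij}$, which contains $\bar v_i$ and $\bar v_j$, does not contain $\bigcap_C\lambda_C$.

This is clear if there is no special block. If there is one, $H\ne\lambda_C$ by (5). If there are two, $C$ and $C'$, we may assume $i\in C$ and $j\notin C$. Suppose $H$ contains the line $\lambda_C\cap\lambda_{C'}$. It also contains $\bar v_i\in\lambda_C\setminus\lambda_{C'}$, so $H=\lambda_C$. This contradicts $\bar v_j\notin\lambda_C$. ∎

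### 4.3. An obstruction forces a matroid summand

**Lemma 9.** *Suppose situation (ii) is obstructed. Then there is a nonmodular $g$, equal modulo modular functions to the nullity function of a real-representable matroid, such that $d-\delta g$ is admissible for small $\delta>0$.*

*Proof.* Normalize $d$ so that $d=q$ on pairs and $d=p+m$ on triples, where $m$ is a constant. All blocks have size at most two.

Let $I=\{i,j\}$ be special, and let $k,l\notin I$ be distinct. By (3),
$$d(ij)+d(ikl)>d(ik)+d(ijl).\tag{6}$$
So in every instance of (A2) with $|S|=1$, a term containing $d(I)$ is strictly above the minimum.

The difference of the two sides of (6) equals both $\Delta_{kl|i}\,d-\Delta_{jl|i}\,d$ and $\Delta_{kl|ij}\,d-\Delta_{jl|ik}\,d$. Hence
$$\Delta_{kl|S}\,d>0\qquad(\emptyset\ne S\subseteq I).\tag{7}$$

Let $t=\min_id(i)$. We claim that all $i$ with $d(i)>t$ lie in one block. On three elements from different blocks, (A2) says that the minimum singleton value is attained at least twice. If elements of two different blocks had values above $t$, so would an element of a third block, and then every element would. This is impossible, which proves the claim.

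*Case 1: for some special $I=\{i,j\}$ and some $k\notin I$, we have $d(ij)+d(k)\le\min(d(i),d(j))$.*

Then $d(i),d(j)>t$, and all other singletons have value $t$. Let $g(S)=1$ if $S\subseteq I$, and $g(S)=0$ otherwise. Modulo modular functions this is $(|S\setminus I|-1)_+$, a uniform nullity function.

Consider (A2) with $S=\emptyset$. For a triple containing $I$, subtracting $\delta g$ lowers all three terms equally. For a triple $ikl$ with $k,l\notin I$, it lowers only $d(i)+d(kl)$, which exceeds the common value $t$ of the other two terms. This strict inequality also gives $\Delta_{kl|\emptyset}\,d>0$. Triples $jkl$ are symmetric. The remaining instances of (A2) are unchanged or are preserved by (6).

Finally, $\Delta_{kl|S}\,g\ne0$ only if $S\subseteq I$ and $k,l\notin I$. In those cases we have shown $\Delta_{kl|S}\,d>0$. So (A1) is preserved as well.

*Case 2: otherwise.*

Let $g$ be the nullity function of the rank-two matroid whose nontrivial parallel classes are the special pairs. Thus $g(S)=(|S|-2)_+$, except that $g=1$ on special pairs. A function of $|S|$ does not affect (A2). By (6) and the case assumption, every term containing a special pair is strictly above the minimum. So (A2) is preserved.

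For (A1), we need $\Delta_{kl|S}\,d>0$ whenever $k,l$ are parallel after contracting $S$. There are three possibilities.

- $S=\emptyset$ and $kl$ is special. Positivity follows from the case assumption.
- $S$ is a nonempty subset of a special pair, and $k,l$ lie outside that pair. This is (7).
- $S=\{h\}$, where $h$ lies in no special pair.

In the last possibility, at most one of $d(hk),d(hl)$ is nonzero, and neither pair is special. Hence $d(hkl)-d(hk)-d(hl)\ge m$, and so $\Delta_{kl|h}\,d\ge m+t$.

As there are two special blocks, one of them, say $ij$, has $d(i)=t$. For any $k'\notin\{i,j\}$, equation (3) gives
$$0\le\Delta_{jk'|i}\,d=m+t-s(ij)<m+t.$$
So $m+t>0$, as required. ∎

### 4.4. Proof of Theorem 2 for $n\le6$

Adding unused indices preserves boundedness and admissibility, so we may take $n=6$. By Lemma 4, it remains to prove $\langle\alpha,d\rangle\ge0$ for $\alpha\in\mathcal B_6$ and extreme $d$. We may assume $d(\emptyset)=0$.

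If situation (ii) is obstructed for $d$ or for $d^*$, the inequality follows from Lemma 9, (E) and (1). Suppose it is obstructed for neither. We construct a flag realizing $d$.

On $E=\{1,\dots,5\}$, the function $ij\mapsto d(E\setminus ij)$ satisfies (I1) by (F1). Lemma 7 realizes it by vectors in $K^2$, one vector at a time. The orthogonal complement of their row space realizes $d$ on the triples of $E$. Situation (i) is never obstructed, so Lemma 8 supplies a sixth vector. We obtain $v_1,\dots,v_6\in K^3$ whose row space $V_3\subset K^6$ realizes $d$.

Now apply Lemma 8 in situation (ii) to obtain a vector $e$. The subspace
$$V_2=\{(\psi(v_i))_i:\ \psi\in(K^3)^*,\ \psi(e)=0\}\subset V_3$$
has Plücker coordinates proportional to $[ije]$, so it realizes $d$. In the same way, Lemma 7 gives a subspace $V_1\subset V_2$ realizing $d$.

The space $V_3^\perp$ realizes $d^*$. Apply the same two steps to it and take orthogonal complements. This gives $V_3\subset V_4\subset V_5$, all realizing $d$. By Lemma 6, $d=\operatorname{asn}P$ for some $P\in GL_6(K)$, and (1) finishes the proof. ∎

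## 5. Larger orders

**Proposition 10.** *Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and let $M$ be a connected matroid on $N$ that is not representable over $\mathbb F$. Let $\sigma$ be the sum of all the functionals $\Delta_{ij|S}$, and let $\kappa$ be the sum of those that vanish on $\nu_M$. Then, for some $m$, the ratio with exponents $\alpha=m\kappa-\sigma$ is bounded over $\mathbb F$, although $\langle\alpha,\nu_M\rangle<0$.*

*Proof.* The last inequality is clear. Suppose that the ratio is unbounded for every $m$. Choose positive definite matrices $A_m$ over $\mathbb F$ with unit diagonal such that $d_m=d_{A_m}$ satisfies
$$s_m:=\sigma(d_m)\ge m\,\kappa(d_m)+m.$$
The functions $d_m/s_m$ lie in the compact set of supermodular functions that have $\sigma=1$ and vanish on sets of size at most one. Every limit point $f$ has $\kappa(f)=0$, so $\nu_M-\delta f$ is supermodular for small $\delta>0$. By (F3),
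$$d_m/s_m\to\nu_M/\sigma(\nu_M).$$

Fix a nonprincipal ultrafilter. Take the ring of sequences $(z_m)$ in $\mathbb F$ for which the ultralimit of $s_m^{-1}\log|z_m|$ is at most 0. Divide by the ideal of sequences for which it is negative. The quotient is a field $k$ containing $\mathbb F$. If $\mathbb F=\mathbb R$, then $k$ is formally real, since one plus a sum of real squares is at least one.

Write $A_m$ as the Gram matrix of unit vectors. These sequences of vectors define $n$ vectors over $k$. By Cauchy–Binet, those indexed by $S$ are independent exactly when $d_m(S)/s_m\to0$, that is, when $\nu_M(S)=0$.

So $M$ is representable over $k$. By the Nullstellensatz or Tarski's transfer principle, it is representable over $\mathbb F$, a contradiction. ∎

**End of the proof of Theorem 2.** Apply Proposition 10 to the Fano matroid, which is connected, has seven elements, and is not representable over $\mathbb C$. Its nullity function is admissible. For $n>7$, add unused indices. ∎

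**Proof of Theorem 3(a).** The MacLane matroid, $AG(2,3)$ with one point deleted, is connected and has eight elements. It is representable over $\mathbb C$ but not over $\mathbb R$ (see [O]). Proposition 10 gives $\alpha\in\mathcal B_8$ that violates the complex version of (1). For $n>8$, add unused indices. ∎

**Proof of Theorem 3(b).** We use the following known theorem ([A]; see [ARVY, §§1 and 2.1]). For a semialgebraic subset of $\mathbb R_{>0}^m$, the valuation vectors of its $K$-points are exactly the rational points of a finite union of rational polyhedral cones.

Apply this to the set of principal minor vectors, and choose finitely many rational generators of the resulting cones. Since $K$ is real closed, a positive definite matrix over $K$ has the form $P^TP$. So each generator is $2\operatorname{asn}P$ for some $P\in GL_n(K)$. As in §4, we may replace these matrices by polynomial matrices $P_1,\dots,P_\ell$.

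Let $\mathcal D$ be the cone of homogeneous $\alpha$ satisfying (1) for $P_1,\dots,P_\ell$. Then $\mathcal B_n\subseteq\mathcal D$.

Suppose an integral $\alpha\in\mathcal D$ is unbounded. Then $R_\alpha$ is an unbounded rational function, so Tarski's transfer principle gives a positive definite $A$ over $K$ with $R_\alpha(A)>1/\varepsilon$. The valuation vector of its principal minors pairs negatively with $\alpha$, contradicting the choice of the generators.

Thus all integral points of $\mathcal D$ lie in $\mathcal B_n$. They generate the rational polyhedral cone $\mathcal D$, so $\mathcal D=\mathcal B_n$. ∎
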